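\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Slowly decaying correlations]{Localization for non-monotone random potentials with slowly decaying correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Anderson localization and strong dynamical localization at large disorder for the alloy-type model on $\Z^d$ with an arbitrary nonzero summable single-site potential and H\"older continuous coupling constants. Neither a sign condition nor a rate of decay is needed. For exponentially decaying single-site potentials, the integrated density of states is H\"older continuous at every disorder. We also weaken the hypotheses and strengthen the conclusions of Kr\"uger's localization theorem for potentials that depend analytically on the randomness.
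\end{abstract}

\maketitle

\section{Introduction}

Anderson \cite{And} predicted that strong disorder traps a quantum particle. For independent potentials on $\Z^d$ this has been proved in two ways. One is the multi-scale analysis of Fr\"ohlich and Spencer \cite{FS}, developed further by von Dreifus and Klein \cite{vDK1} and by Germinet and Klein \cite{GK}. The other is the fractional moment method of Aizenman and Molchanov \cite{AM}. The classical proofs use two features of the model: eigenvalues depend monotonically on the random variables, and distant boxes are independent.

Both features are lost for the alloy-type potential $V=\varphi*\omega$ when $\varphi$ changes sign and has infinite support. The criteria based on conditional distributions do not apply in general either, as Tautenhahn and Veseli\'c \cite{TV} have shown.

Kirsch, Stollmann, and Stolz \cite{KSS} treated nonnegative single-site potentials that decay like a high enough power. Chulaevsky \cite{Chu} studied singular distributions for special nonnegative power-law profiles. For sign-changing $\varphi$ on $\Z^d$, the strongest localization theorems we know are the following three.
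\begin{itemize}
\item Kr\"uger \cite{Kr}, building on Bourgain \cite{Bou}, covers exponentially decaying $\varphi$ and bounded densities, and also nonlinear analytic potentials. His bound on the integrated density of states is logarithmic.
\item Leonhardt, Peyerimhoff, Tautenhahn, and Veseli\'c \cite{LPTV} cover exponentially decaying $\varphi$ and densities of bounded variation. They extend the Wegner estimates of Veseli\'c \cite{Ves}, and remark that a restricted class of power-law profiles could be handled too.
\item Elgart, Shamis, and Sodin \cite{ESS} cover finitely supported $\varphi$ and H\"older continuous distributions.
\end{itemize}
Kr\"uger \cite[Section 3]{Kr} asks whether exponential decay can be relaxed, whether the integrated density of states is H\"older continuous, and whether the domain of analyticity can be shrunk.

\bigskip

We answer these questions for the alloy-type model, and the first and third for analytic potentials. In the alloy-type case we remove the decay rate altogether. Truncating $\varphi$ then gives no useful independence. In its place we prove a Wegner estimate for many cubes at once, whose bound is a product over the cubes.

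This estimate has two ingredients. The first is a combination of translates of $\varphi$ that is positive on a given cube and negligible far from it. Positive combinations were used in \cite{Ves,LPTV}; ours is a band-limited superoscillating function in the sense of \cite{Ber}. The second is the area formula together with a bound on the number of real solutions of a polynomial system. Bounds of this kind were brought into localization theory by Bourgain and Goldstein \cite{BG}.

The resulting Wegner constant is exponential in the side length of the cube. We give a form of multi-scale analysis that tolerates this and uses no other property of the potential. As in \cite{GK}, it obtains stretched exponential probabilities by counting many resonances.

\section{Statement of the results}

Let $|x|$ be the maximum norm on $\Z^d$, and put $\Lambda_r(x)=\{y:|y-x|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. We study
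\[
H_\lam=\Delta+\lam V,\qquad \Delta u(x)=\sum_{|e|_1=1}u(x+e),
\]
on $\ell^2(\Z^d)$, with standard basis $e_x$. The restriction to $\ell^2(B)$ is $H_\lam^B$. The variables $\omega_y$, $y\in\Z^d$, are independent with common law $\mu$. We always assume that $\mu$ is H\"older continuous: for some $\alpha\in(0,1]$,
\begin{equation}\label{eq:holder}
\mu([t,t+\eps])\le C\eps^\alpha\qquad(t\in\R,\ \eps>0).
\end{equation}
We write $\hat\varphi(k)=\sum_x\varphi(x)e^{-ik\cdot x}$.

\begin{hypothesis}\label{hyp:A}
The potential is $V(x)=\sum_y\varphi(x-y)\omega_y$ with $\varphi$ real, and one of the following holds.
\begin{enumerate}
\item[(a)] $\varphi\in\ell^1(\Z^d)$, $\varphi\ne0$, and $\EE|\omega_0|<\infty$.
\item[(b)] $\varphi\in\ell^2(\Z^d)$, $\EE\omega_0=0$, $\EE\omega_0^2<\infty$, and on some nonempty open set $\hat\varphi$ agrees almost everywhere with a smooth function without zeros.
\end{enumerate}
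\end{hypothesis}

Case (b) contains $\varphi(x)=(1+|x|_2^2)^{-a/2}$ for every $a>d/2$, since this $\hat\varphi$ is smooth away from the origin.

\begin{theorem}\label{thm:A}
Assume Hypothesis~\ref{hyp:A} and let $\zeta\in(0,1)$. For all sufficiently large $\lam$ the following hold, with $\gamma=\frac1{20}\log\lam$.
\begin{enumerate}
\item[(i)] Almost surely $H_\lam$ has pure point spectrum, and each eigenfunction obeys $|\psi(x)|\le C_\psi e^{-\gamma|x|}$.
\item[(ii)] There are $C,c>0$ such that
\[
\EE\sup_{|g|\le1}|\langle e_x,g(H_\lam)e_y\rangle|\le Ce^{-c|x-y|^\zeta},
\]
where the supremum is over Borel functions.
\item[(iii)] The integrated density of states $\mathcal N(E)=\EE\langle e_0,1_{(-\infty,E]}(H_\lam)e_0\rangle$ obeys
\[
\mathcal N(E+\eps)-\mathcal N(E-\eps)\le Ce^{-c(\log1/\eps)^\zeta}\qquad(E\in\R,\ 0<\eps<\tfrac12).
\]
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{Kr} assumes exponential decay of $\varphi$ and a bounded, compactly supported density. In place of (ii) it gives almost sure boundedness of the moments of the position operator. In place of (iii) it gives the bounds $C_\beta(\log1/\eps)^{-\beta}$.

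We say that $\varphi$ has \emph{finite order} if, for some integer $p\geq0$, we have $\sum(1+|x|)^p|\varphi(x)|<\infty$ and $\sum x^\beta\varphi(x)\ne0$ for some multi-index with $|\beta|_1\le p$. This holds for every summable $\varphi$ with nonzero sum. It also holds for every exponentially decaying $\varphi\neq0$, because $\hat\varphi$ is then analytic.

\begin{theorem}\label{thm:ids}
Assume Hypothesis~\ref{hyp:A}, let $\varphi$ have finite order, and put $b=6d+p$. For every $\lam>0$,
\begin{equation}\label{eq:polywegner}
\PP\bigl(\dist(E,\sigma(H_\lam^{\Lambda_r}))\le\eps\bigr)\le Cr^b(\eps/\lam)^\alpha\qquad(r\ge1,\ E\in\R,\ \eps>0),
\end{equation}
and $\mathcal N$ is H\"older continuous with exponent $\alpha/(b+1)$. For large $\lam$,
\[
\mathcal N(E+\eps)-\mathcal N(E-\eps)\le C\eps^\alpha(\log1/\eps)^{2b}\qquad(E\in\R,\ 0<\eps<\tfrac12).
\]
\end{theorem}

So for Kr\"uger's alloy-type model at large disorder, $\mathcal N$ is H\"older continuous with every exponent below one.

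Our estimates are uniform in a background potential, which gives the next result. The earlier work on Gaussian potentials that we know \cite{vDK2,AM,FLM,Tau} uses regular conditional distributions or a rate of decay of the covariance.

\begin{corollary}\label{cor:gauss}
The conclusions of Theorem~\ref{thm:A} hold for every centered stationary Gaussian field $V$ whose spectral measure dominates a positive multiple of Lebesgue measure on some nonempty open set. In particular they hold whenever the covariance is summable and not identically zero.
\end{corollary}

We turn to nonlinear potentials. Let $\mathcal D=\{z\in\C:\dist(z,[-\frac12,\frac12])<\rho\}$, where $\rho\in(0,1]$ is arbitrary.

\begin{hypothesis}\label{hyp:B}
The measure $\mu$ is supported in $[-\frac12,\frac12]$, and $V(x)=f((\omega_{x+y})_y)$. The function $f:\mathcal D^{\Z^d}\to\C$ is bounded, non-constant, holomorphic in each variable, and real on $[-\frac12,\frac12]^{\Z^d}$. For some $\kappa\in(0,1]$ and all $s\geq 0$,
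\[
|f(z)-f(z')|\le Ce^{-s^\kappa}\quad\text{if }z=z'\text{ on }\Lambda_s.
\]
\end{hypothesis}

\begin{theorem}\label{thm:B}
Assume Hypothesis~\ref{hyp:B}, let $\gamma>0$, and put $\zeta=\kappa/(d+30)$. Then (i), (ii), and (iii) of Theorem~\ref{thm:A} hold for all sufficiently large $\lam$.
\end{theorem}

This contains Theorem 2.8 of \cite{Kr}. That theorem requires exponential tails, analyticity on a disk of radius $6$, a bounded density, and non-constancy in $\omega_0$ for every value of the other variables.

Section~\ref{sec:scheme} states the multi-scale theorem and reduces the localization results to it, and Section~\ref{sec:peaks} proves it. Sections~\ref{sec:dir} and \ref{sec:wegner} verify its assumptions for alloy-type potentials. Sections~\ref{sec:cartan} and \ref{sec:step}, with Appendix~\ref{app:init}, do so for analytic potentials. Section~\ref{sec:loc} deduces localization, and Appendix~\ref{app:ids} proves Theorem~\ref{thm:ids}.

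\section{Comments and questions}

For finitely supported $\varphi$, the bound of \cite{ESS} on the dynamics is exponential, and so stronger than (ii). We do not know whether $\zeta=1$ is possible in general. Our threshold for $\lam$ depends on $\zeta$.

We prove H\"older continuity of $\mathcal N$ only for $\varphi$ of finite order. It remains open when, for instance, $\hat\varphi$ vanishes near the origin, and also under Hypothesis~\ref{hyp:B}.

It is natural to ask whether Theorem~\ref{thm:A} holds for all nonzero $\varphi\in\ell^2$, and whether Theorem~\ref{thm:B} holds with power-law tails. Measures with atoms are outside the reach of our method.

\section{The multi-scale scheme}\label{sec:scheme}

From now on we work with $h=\lam^{-1}H_\lam=\lam^{-1}\Delta+V$, and energies refer to $h$. A number is \emph{dyadic} if it is a power of two. A set is \emph{$D$-separated} if its points have mutual distances at least $D$. The following definition involves a parameter $m$, and whenever we use it we assume
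\begin{equation}\label{eq:m}
m\ge1,\qquad\lam\ge4de^{3m}.
\end{equation}

\begin{definition}
Let $E\in\R$.
\begin{enumerate}
\item A site $x$ is resonant at $E$ if $|V(x)-E|\le e^{-m}$.
\item A cube $B$ is $(E,\eps)$-resonant if some $\psi\ne0$ supported in $B$ satisfies $\|(h-E)\psi\|\le\eps\|\psi\|$ in $\ell^2(\Z^d)$.
\item A site $x$ is $R$-slow at $E$ if there is $u:\Z^d\to\C$ with
\[
|u(x)|=1,\qquad|u|\le e^{mR}\text{ on }\Lambda_R(x),\qquad|(h-E)u|\le e^{-2mR}\text{ on }\Lambda_{R-1}(x).
\]
It is an $R$-peak at $E$ if, in addition, $u$ can be chosen with $|u|\le1$ on $\Lambda_R(x)$.
\end{enumerate}
\end{definition}

If $B$ is $(E,\eps)$-resonant, then $\dist(E,\sigma(h^B))\le\eps$. The next notion takes the place of independence.

\begin{definition}\label{def:cost}
A random property of pairs $(x,E)$ has cost $\sigma$ at distance $D$ if, for all $D$-separated $x_1,\dots,x_n$, the following events have probability at most $e^{-\sigma n}$.
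\begin{enumerate}
\item For each $n\ge1$ and each fixed $E$: all $(x_i,E)$ have the property.
\item For each $n\ge2$: there is an $E\in\R$ such that all $(x_i,E)$ have the property.
\end{enumerate}
\end{definition}

The events we consider are $\sigma$-compact conditions on finitely many values of $V$, so they are measurable. The next two theorems hold for an arbitrary real random field $V$.

\begin{theorem}\label{thm:msa}
Let $0<\zeta<\zeta'\le1$ and let $A\ge8$ be dyadic. There are $\theta,c_1,T_0>0$, depending only on $d,\zeta,\zeta',A$, with the following property. Let $T\ge T_0$ and $L\ge T^{d+2}$ be dyadic. Assume \eqref{eq:m} and the following.
\begin{enumerate}
\item[(W0)] Being a resonant site has cost $T^{(d+3)\zeta}$ at distance $T$.
\item[(W1)] For $T\le r<L$, the property that $\Lambda_r(x)$ is $(E,e^{-\theta mr})$-resonant has cost $r^{\zeta'}$ at distance $Ar$.
\end{enumerate}
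Then being $L$-slow has cost $c_1L^\zeta$ at distance $3L$.
\end{theorem}

\begin{theorem}\label{thm:loc}
Suppose that being $L$-slow has cost $c_1L^\zeta$ at distance $3L$ for all large dyadic $L$. Then (i), (ii), and (iii) of Theorem~\ref{thm:A} hold for every $\gamma<m/6$.
\end{theorem}

For alloy-type potentials the input is the following estimate.

\begin{proposition}\label{prop:alloy}
Assume Hypothesis~\ref{hyp:A}. There are a dyadic $A\ge8$ and $C_*>1$ such that, for all $\lam>0$, $r\ge1$, and $\eps>0$ with $C_*^r\eps^\alpha<1$, the property that $\Lambda_r(x)$ is $(E,\eps)$-resonant has cost $-\frac13\log(C_*^r\eps^\alpha)$ at distance $Ar$. This remains true, with the same constants, if any deterministic real function is added to $V$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\zeta'=1$, a dyadic $T\ge\max(T_0,A)$, and $m=\frac13\log(\lam/4d)$. The cost in (W1) is at least $\frac13(\alpha\theta m-\log C_*)r$, which exceeds $r$ for large $\lam$. If $x$ is resonant, then $\Lambda_1(x)$ is $(E,2e^{-m})$-resonant, as $\psi=e_x$ shows. So the cost in (W0) is at least $\frac13(\alpha m-\log2C_*)$, which is also large enough. Theorems~\ref{thm:msa} and \ref{thm:loc} apply, and $m/6>\frac1{20}\log\lam$ for large $\lam$.
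\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The spectral measure is even. So we can choose a smooth, real, even $\hat\varphi\ne0$ such that it dominates $(2\pi)^{-d}\hat\varphi^2dk$. Then $V$ has the law of $\varphi*\omega+W$, where the $\omega_y$ are standard Gaussians and $W$ is an independent Gaussian field. Conditioning on $W$ shows that Proposition~\ref{prop:alloy} holds for $V$. The preceding proof now applies.
\end{proof}

Under Hypothesis~\ref{hyp:B} we prove (W1) by induction. We may rescale so that $|f|\le1$. Fix
\[
\zeta=\frac\kappa{d+30},\qquad\zeta'=\frac\kappa{25},\qquad A=8,\qquad\tau=\frac\kappa2.
\]
Let $p(r)$ be the supremum over $E$ of the probability that $\Lambda_r$ is $(E,e^{-r^\tau})$-resonant. The inductive statement is
\begin{equation}\label{eq:pr}
p(r)\le\exp(-r^{\kappa/24}).
\end{equation}

\begin{proposition}\label{prop:init}
Assume Hypothesis~\ref{hyp:B}. There is a dyadic $T\ge T_0$ such that the following hold for all $m\ge T$ and all $\lam$ satisfying \eqref{eq:m}.
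\begin{enumerate}
\item Condition (W0) holds.
\item For $r\ge T$, the bound \eqref{eq:pr} implies (W1) at the radius $r$.
\item The bound \eqref{eq:pr} holds if $r\ge T$ and $\lam\ge2de^{r^\tau}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:step}
For such $T$ and $m$ there is an $r_0$, independent of $\lam$, with the following property. If $r>r_0$ and \eqref{eq:pr} holds at all radii in $[T,r)$, then it holds at $r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $m>\max(T,6\gamma)$ and let $\lam\ge\max(4de^{3m},2de^{r_0^\tau})$. By the two propositions, \eqref{eq:pr} holds for all $r\ge T$. Hence (W0) and (W1) hold, and Theorems~\ref{thm:msa} and \ref{thm:loc} apply.
\end{proof}

\section{Slow points and peaks}\label{sec:peaks}

In this section we prove Theorem~\ref{thm:msa}. Put $c_0=(1-2^{\zeta-1})/96$ and choose a dyadic $Z\ge4$ with $c_0Z^\zeta\ge2$. Put $c_1=\min(c_0/4,Z^{-\zeta}/2)$ and choose a dyadic $K\ge2$ with
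\begin{equation}\label{eq:K}
c_1K^{1-\zeta}\ge12(4A)^\zeta.
\end{equation}
Finally, let $Y=4AK$ and $\theta=1/(8K)$. We take $T_0\ge\max(Y,Z)$ and enlarge it finitely many times below. Consider the statements
\begin{enumerate}
\item[$(P_R)$] Being an $R$-peak has cost $R^\zeta$ at distance $R$.
\item[$(S_L)$] Being $L$-slow has cost $c_1L^\zeta$ at distance $3L$.
\end{enumerate}
We treat both cases of Definition~\ref{def:cost} together. In the second case, the only extra point to check is that each cost estimate is applied to at least two sites.

\begin{lemma}\label{lem:site}
Suppose $y$ is not resonant at $E$, $|u(y)|\ge1$, and $|(h-E)u(y)|\le e^{-2m}$. Then $|u(y')|\ge e^{2m}|u(y)|$ for some neighbor $y'$ of $y$. In particular, every peak is a resonant site.
\end{lemma}

\begin{proof}
We have $2d\lam^{-1}\max_{y'}|u(y')|\ge e^{-m}|u(y)|-e^{-2m}\ge\frac12e^{-m}|u(y)|$. Now use \eqref{eq:m}.
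\end{proof}

\begin{lemma}\label{lem:slow}
Let $L\ge T^{d+2}$ be dyadic. Assume (W0), and $(P_R)$ for all dyadic $R\in[T,L/Z]$. Then $(S_L)$ holds.
\end{lemma}

\begin{proof}
Put $R_*=L/Z$. Let $x$ be $L$-slow at $E$, with function $u$. We construct a path from $x$ along which $|u|$ strictly increases. Suppose we are at $y$.
\begin{itemize}
\item If $y$ is not resonant, \emph{step} to a neighbor given by Lemma~\ref{lem:site}.
\item If $y$ is resonant and $|u|\le|u(y)|$ on $\Lambda_{R_*}(y)$, stop and call the path \emph{trapped}. Then $y$ is an $R_*$-peak.
\item Otherwise, \emph{jump} to a nearest site where $|u|$ is larger than $|u(y)|$.
\end{itemize}
We also stop as soon as the total length exceeds $3L/4$. Since $R_*\le L/4$, the total length is at most $L$, and all cubes inspected lie in $\Lambda_L(x)$.

Each step multiplies $|u|$ by at least $e^{2m}$, so there are at most $L/2$ steps. Hence the jumps of a path that is not trapped have total length more than $L/4$.

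A jump has \emph{class $0$} if its length is at most $T$. It has \emph{class $R$} if its length lies in $(R,2R]$, where $R\in[T,R_*/2]$ is dyadic. A jump of class $R$ starts at an $R$-peak. All later points of the path are more than $R$ away from this peak, because $|u|$ is larger there.

Now let $x_1,\dots,x_n$ be $3L$-separated and $L$-slow at $E$. Their paths are at distance at least $L$ from each other. So the starting points of all jumps of class $R$ form an $R$-separated set.

Suppose first that more than $2n/3$ paths are trapped. This means at least two if $n\ge2$. A union bound over their end points and $(P_{R_*})$ bound the probability of this case by
\begin{equation}\label{eq:trapped}
2^n(2L+1)^{dn}\exp\bigl(-\tfrac23nZ^{-\zeta}L^\zeta\bigr).
\end{equation}

Otherwise the jumps have total length more than $nL/12$. Put
\[
w_R=c_0\bigl(R^{\zeta-1}+(R/L)^{1-\zeta}\bigr),\qquad\text{so that}\quad\sum_Rw_R\le\tfrac1{48}.
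\]
Then there are at least $nL/(24T)$ jumps of class $0$, or, for some $R$, at least $w_RnL/R$ jumps of class $R$.

We next count the sets of $N$ sites that can lie on such paths. List the sites by path and then by time, and encode a site $y$ of the $j$th path as $(j,y-x_j)\in\Z^{d+1}$. Starting from the origin, the successive differences have maximum norms summing to at most $3nL$. There are at most $2^D\binom{S+D}D$ vectors in $\Z^D$ of $\ell^1$ norm at most $S$. So the number of sets is at most
\begin{equation}\label{eq:count}
\bigl(2e(1+3nL/N)\bigr)^{(d+1)N}.
\end{equation}

For class $R$ take $N=\lceil w_RnL/R\rceil$. Then $N\ge c_0n(L/R)^\zeta\ge2$ and $nL/N\le R^2/c_0$. For large $T_0$, the quantity \eqref{eq:count} is therefore at most $e^{NR^\zeta/2}$. By $(P_R)$, this case has probability at most
\[
e^{-NR^\zeta/2}\le e^{-c_0nL^\zeta/2}.
\]

For class $0$, the jumps start at distinct resonant sites. Among them we can select a $T$-separated set of size $N=\lceil nL/(24T(2T)^d)\rceil\ge2$. Put $\sigma=T^{(d+3)\zeta}$. For large $T_0$, the quantity \eqref{eq:count} is at most $e^{N\sigma/2}$. Since $L\ge T^{d+2}$, we have $\sigma L/T^{d+1}\ge TL^\zeta$. So by (W0) this case has probability at most $e^{-N\sigma/2}\le e^{-nL^\zeta}$.

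There are at most $\log_2L$ classes $R$. Adding their bounds, the bound for class $0$, and \eqref{eq:trapped} gives at most $e^{-c_1nL^\zeta}$ for large $T_0$.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $L\ge T^{d+2}$ be dyadic, $R=YL$, and $r=4KL=R/A$. Assume $(S_L)$, and (W1) at the radius $r$. Then $(P_R)$ holds.
\end{lemma}

\begin{proof}
Let $x$ be an $R$-peak at $E$, with function $u$. For $1\le k\le K$ put
\[
\Sigma_k=\{y:\ 4kL\le|y-x|\le4kL+1\}.
\]

Suppose that $|u|\le e^{-mL}$ on some $\Sigma_k$. Let $\psi$ be the restriction of $u$ to $\Lambda_{4kL}(x)$. Then $\|\psi\|\ge1$. The function $(h-E)\psi$ is supported in $\Lambda_{r+1}(x)$ and bounded by $2e^{-mL}$. Thus, for large $T_0$,
\[
\|(h-E)\psi\|\le2(2r+3)^{d/2}e^{-mL}\le e^{-mL/2}=e^{-\theta mr}.
\]
So $\Lambda_r(x)$ is $(E,e^{-\theta mr})$-resonant.

Otherwise each $\Sigma_k$ contains a site $y_k$ with $|u(y_k)|>e^{-mL}$. The function $u/u(y_k)$ shows that $y_k$ is $L$-slow, since $e^{mL-2mR}\le e^{-2mL}$. These $K$ sites lie in $\Lambda_{r+1}(x)$ and are $3L$-separated.

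Now take $n$ peaks that are $R$-separated. Slow sites belonging to different peaks are again $3L$-separated. Either more than $2n/3$ peaks satisfy the first alternative, or at least $n/3$ satisfy the second. For large $T_0$ we have $(2r+3)^d\le e^{c_1L^\zeta/2}$. So by (W1) and $(S_L)$ the probability is at most
\[
2^n\Bigl(e^{-\frac23nr^{\zeta'}}+e^{-\frac16c_1KnL^\zeta}\Bigr)\le2^{n+1}e^{-2nR^\zeta}\le e^{-nR^\zeta}.
\]
Here we used $\zeta'>\zeta$ for the first term and \eqref{eq:K} for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:msa}]
We prove $(P_R)$ for dyadic $R\in[T,L]$ by induction. If $R<YT^{d+2}$, then $R^\zeta\le T^{(d+3)\zeta}$, and $(P_R)$ follows from Lemma~\ref{lem:site} and (W0). For larger $R$, Lemma~\ref{lem:slow} gives $(S_{R/Y})$, and Lemma~\ref{lem:peak} then gives $(P_R)$. One more application of Lemma~\ref{lem:slow} gives $(S_L)$.
\end{proof}

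\section{Positive combinations of translates}\label{sec:dir}

\begin{lemma}\label{lem:dir}
Assume Hypothesis~\ref{hyp:A}. There are $C$ and a dyadic $A\ge8$ such that, for each $r\ge1$, there is a real $v\in\ell^1$ with $\|v\|_1\le C^r$ for which $w=\varphi*v$ satisfies
\begin{gather}
w\ge1\quad\text{on }\Lambda_r,\label{eq:pos}\\
\sum_{|x|\ge(A-1)r}|w(x)|\le\tfrac14.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
There are $a\in\ell^1$, $k_0\in[-\pi,\pi]^d$, and $\delta\in(0,1]$ such that $\hat a\hat\varphi=1$ almost everywhere on $Q=k_0+[-\delta,\delta]^d$. In case (b), take $\hat a$ smooth. In case (a), choose $k_0$ with $\hat\varphi(k_0)\ne0$, and a smooth $\chi\ge0$ that vanishes near $k_0$ and is positive at the zeros of $\hat\varphi$. Then $\hat a=\overline{\hat\varphi}/(|\hat\varphi|^2+\chi)$ has summable coefficients by Wiener's lemma.

Let $J=18dr$ and define
\[
P(x)=\sum_{j<J}\frac{(-ik_0\cdot x)^j}{j!},\qquad
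S(x)=\prod_{l=1}^d\Bigl(\frac{\sin(\delta x_l/2J)}{\delta x_l/2J}\Bigr)^{2J},
\]
\[
z(x)=2e^re^{ik_0\cdot x}P(x)S(x).
\]
Each factor of $S$ is the Fourier transform of a $2J$-fold convolution of uniform laws. This convolution has a $C^{2J-2}$ density supported in $[-\delta,\delta]$. Multiplication by $P$ differentiates the density fewer than $J$ times. Hence $\hat z$ is supported in $Q$.

By Taylor's formula and $e\pi<9$,
\[
|e^{-ik_0\cdot x}-P(x)|\le(e\pi d|x|/J)^J\le(|x|/2r)^J.
\]
Since $\sin t/t\ge e^{-t^2}$ for $|t|\le1$, we have $S\ge e^{-r}$ on $\Lambda_r$. Therefore $\re z\ge1$ on $\Lambda_r$.

For $|x|\le2r$ we have $|z(x)|\le4e^r$. For $|x|\ge2r$,
\[
|z(x)|\le4e^r\Bigl(\frac{|x|}{2r}\Bigr)^J\Bigl(\frac{2J}{\delta|x|}\Bigr)^{2J}\le\Bigl(\frac{C_1r}{|x|}\Bigr)^J,
\]
where $C_1$ depends only on $d$ and $\delta$. So for $t\ge2$,
\[
\sum_{|x|\ge tr}|z(x)|\le C(tr)^d(C_1/t)^J\le C\bigl(et(C_1/t)^{18}\bigr)^{dr}.
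\]
Taking $t=2$ gives $\|z\|_1\le C^r$. Taking $t=A-1$ large makes the sum at most $\frac14$ for all $r$.

Finally, $\varphi*(a*z)=z$ because $\hat z$ is supported in $Q$. As $\varphi$ is real, $v=\re(a*z)$ gives $w=\re z$.
\end{proof}

For finite order there is a cheaper choice, which follows \cite{LPTV}.

\begin{lemma}\label{lem:polydir}
If $\varphi$ has finite order, then \eqref{eq:pos} can be achieved with $\|v\|_1\le Cr^{d+p}$.
\end{lemma}

\begin{proof}
Choose $\beta$ of minimal order $q\le p$ with $\sum x^\beta\varphi(x)\ne0$. By minimality, $\sum_y\varphi(y)(x-y)^\beta$ is a nonzero constant $c$. Let $v(y)=2c^{-1}y^\beta$ on $\Lambda_{2r}$ and $v=0$ elsewhere. For $x\in\Lambda_r$,
\[
|w(x)-2|\le2^{q+1}|c|^{-1}\sum_{|y|>r}|y|^q|\varphi(y)|,
\]
which is at most $1$ for large $r$. For the remaining $r$, use the function $v$ of a fixed larger radius.
\end{proof}

\section{A Wegner estimate for many cubes}\label{sec:wegner}

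We use three published results.
\begin{itemize}
\item \v Sid\'ak's inequality \cite{Sid}. Centered jointly Gaussian variables satisfy $\PP(|X_j|\le t\text{ for all }j)\ge\prod_j\PP(|X_j|\le t)$.
\item The area formula \cite[3.2.3]{Fed}. For Lipschitz $F:\R^n\to\R^n$ and measurable $U$, we have $\int_U|\det DF|=\int\#(U\cap F^{-1}(c))\,dc$.
\item Milnor's bound \cite{Mil}. The common zero set in $\R^n$ of real polynomials of degree at most $k$ has at most $k(2k-1)^{n-1}$ connected components.
\end{itemize}

\begin{theorem}\label{thm:wegner}
Assume Hypothesis~\ref{hyp:A}, and allow a deterministic real function to be added to $V$. Let $v\in\ell^1$ be real and let $w=\varphi*v$ satisfy \eqref{eq:pos}. Put $N=\#\Lambda_r$ and
\[
q=C_0N^5\|v\|_1\eps^\alpha,
\]
where $C_0$ is a suitable constant depending only on $\mu$ and $\|\varphi\|_2$. Then $\PP(\dist(E,\sigma(h^{\Lambda_r}))\le\eps)\le q$.

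Suppose that \eqref{eq:tail} holds as well, with $A\geq8$. Let $B_1,B_1',\dots,B_n,B_n'$ be cubes of radius $r$ with $Ar$-separated centers. Then
\begin{align}
\PP\bigl(\dist(E,\sigma(h^{B_i}))\le\eps\text{ for all }i\bigr)&\le q^n,\label{eq:w1}\\
\PP\bigl(\dist(\sigma(h^{B_i}),\sigma(h^{B_i'}))\le2\eps\text{ for all }i\bigr)&\le q^n.\label{eq:w2}
\end{align}
\end{theorem}

\begin{proof}
We prove \eqref{eq:w2}. For \eqref{eq:w1}, omit the cubes $B_i'$ and replace each $h^{B_i'}$ by the $1\times1$ matrix $E$. When $n=1$, that argument does not use \eqref{eq:tail}, which gives the first claim.

\emph{Smoothing.} Let $\xi_y$ be independent standard Gaussians, independent of $\omega$, and put $\tilde\omega=\omega+\eps\xi$. By \eqref{eq:holder}, each $\tilde\omega_y$ has a density bounded by $C\eps^{\alpha-1}$.

Let $t=\|\varphi\|_2\sqrt{2N}$. By the inequalities of Chebyshev and \v Sid\'ak, $|\varphi*\xi|\le t$ on all the cubes with probability at least $(1-\frac1{2N})^{2nN}\ge4^{-n}$. On this event, replacing $\omega$ by $\tilde\omega$ moves each eigenvalue by at most $\eps t$.

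Order the eigenvalues of each cube increasingly and choose a label in each cube. There are at most $N^{2n}$ choices. For each choice let $F_i(\tilde\omega)$ be the chosen eigenvalue of $h^{B_i}$ minus that of $h^{B_i'}$, and put $F=(F_1,\dots,F_n)$. With $\eta=2\eps(1+t)$, the probability in \eqref{eq:w2} is at most
\begin{equation}\label{eq:smooth}
4^n\sum_{\text{labels}}\PP\bigl(F\in[-\eta,\eta]^n\bigr).
\end{equation}

\emph{Transversality.} Let $v_j$ be the translate of $v$ to the center of $B_j$, and put $w_j=\varphi*v_j$. By \eqref{eq:pos} and \eqref{eq:tail},
\[
\min_{B_j}w_j-\sum_{B\ne B_j}\max_B|w_j|\ge\tfrac34,
\]
where $B$ runs through the other cubes. Only finitely many sites occur here. So we may cut all $v_j$ off outside a large finite set $Y_0$ and keep this inequality with $\frac12$ in place of $\frac34$.

Condition on $\tilde\omega$ outside $Y_0$. Then $F$ is a Lipschitz map on $\R^{Y_0}$, hence differentiable almost everywhere. By the min-max principle, moving $\tilde\omega$ in the direction $v_j$ moves each eigenvalue of $h^B$ at a speed between $\min_Bw_j$ and $\max_Bw_j$. Thus the matrix $M_{ij}=\partial_{v_j}F_i$ satisfies
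\[
M_{jj}-\sum_{i\ne j}|M_{ij}|\ge\tfrac12.
\]
Gershgorin's theorem gives $|\det M|\ge2^{-n}$.

For $Y\subseteq Y_0$ with $n$ elements, let $D_YF$ be the Jacobian matrix in the variables of $Y$, and put $v_Y=(v_j(y))_{y\in Y,j\le n}$. The Cauchy--Binet formula gives, almost everywhere,
\begin{equation}\label{eq:binet}
1\le2^n\sum_Y|\det v_Y|\,|\det D_YF|,\qquad\text{while}\quad\sum_Y|\det v_Y|\le\|v\|_1^n.
\end{equation}

\emph{Counting solutions.} Fix $Y$ and the variables outside $Y$, and regard $F$ as a map on $\R^Y$. For $c\in\R^n$, the union of the sets $F^{-1}(c)$ over all labels is the common zero set of the polynomials
\[
\det\bigl(h^{B_i}\otimes1-1\otimes h^{B_i'}-c_i\bigr),\qquad1\le i\le n.
\]
These have degree at most $N^2$. By the area formula, for almost every $c$ each $F^{-1}(c)$ meets every ball in a finite set. The union is then discrete, so it has at most $(2N^2)^n$ points by Milnor's bound. Using the area formula again, together with the density bound, we get
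\[
\EE\bigl(|\det D_YF|\,1_{F\in[-\eta,\eta]^n}\bigr)\le(C\eps^{\alpha-1})^n(2\eta)^n(2N^2)^n.
\]
Combining this with \eqref{eq:binet} bounds \eqref{eq:smooth} by $(CN^4(1+t)\|v\|_1\eps^\alpha)^n\le q^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alloy}]
With $v$ from Lemma~\ref{lem:dir} we have $q\le C_*^r\eps^\alpha$. For a fixed energy, use \eqref{eq:w1}. If $n\ge2$ cubes are $(E,\eps)$-resonant for some common $E$, form $\lfloor n/2\rfloor\ge n/3$ pairs and use \eqref{eq:w2}.
\end{proof}

\section{Cartan's lemma for H\"older measures}\label{sec:cartan}

The versions of Cartan's lemma in \cite{Bou,Kr} use a density. The following one needs only \eqref{eq:holder}. Its proof passes to the first derivative that is not small, a standard device for sublevel sets. Write $I_0=[-\frac12,\frac12]$ and assume that $\mu$ is supported in $I_0$.

\begin{lemma}\label{lem:cartan}
There are $C_2,c_2>0$, depending only on $\rho$ and $\mu$, with the following property. Let $g$ be holomorphic on $\mathcal D^k$ and real on $I_0^k$. Assume that $|g|\le e^N$ with $N\ge1$, and that $|g(t_0)|\ge1$ for some $t_0\in I_0^k$. If $M\ge C_2N^2\log(k+N)$, then
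\[
\mu^{\otimes k}\{|g|\le e^{-M}\}\le e^{-c_2M/N}.
\]
\end{lemma}

\begin{proof}
Let $t\in I_0^k$. The function $G(z)=g(t+z(t_0-t))$ is holomorphic and bounded by $e^N$ on the $\rho$-neighborhood of $[0,1]$, and $|G(1)|\ge1$. By the two-constants theorem,
\[
\max_{|z|\le\rho/4}|G(z)|\ge e^{-CN}.
\]
On this disk the $j$th Taylor term of $G$ is at most $e^N4^{-j}$. So there is an integer $D\le CN$, independent of $t$, such that $|G^{(j)}(0)|\ge e^{-CN}$ for some $j\le D$. Hence some partial derivative of $g$ at $t$, of order at most $D$, has modulus at least $e^{-CN}k^{-D}>e^{-M/2}$.

Put $\delta_j=\exp(-M+jM/2D)$. If $|g(t)|\le\delta_0$, we build up that derivative one variable at a time. This yields an index $i$ and a multi-index $\beta$ of order $j<D$ with
\begin{equation}\label{eq:chain}
|\partial^\beta g(t)|\le\delta_j,\qquad|\partial_i\partial^\beta g(t)|>\delta_{j+1}.
\end{equation}
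There are at most $(k+1)^D$ pairs $(i,\beta)$.

Fix such a pair and all variables except $t_i$. On the $\rho/2$-neighborhood of $I_0$, Cauchy's estimate bounds $\partial^\beta g$ by $e^ND!(2/\rho)^D\le e^M$. Divide $I_0$ into intervals of length at most $\rho/8$. On each of them, a real Taylor polynomial $P$ of degree at most $CM$ approximates $\partial^\beta g$ and its derivative to within $e^{-M}/2$. So \eqref{eq:chain} implies
\[
|P|\le2\delta_j,\qquad|P'|\ge\delta_{j+1}/2.
\]
The second condition defines at most $CM$ intervals, and $P$ is monotone on each. The two conditions together therefore define at most $CM$ intervals of length at most $8e^{-M/2D}$. By \eqref{eq:holder} and Fubini's theorem,
\[
\mu^{\otimes k}\{|g|\le e^{-M}\}\le(k+1)^DCMe^{-\alpha M/2D}.
\]
This gives the claim if $C_2$ is large.
\end{proof}

\section{The inductive step for analytic potentials}\label{sec:step}

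As in \cite{Bou,Kr}, we change a few variables to reach a configuration without resonances, and then apply Cartan's lemma in those variables. We find this configuration by the resampling procedure of Moser and Tardos \cite{MT}.

Let $V_s(x)$ be the value of $V(x)$ when the variables outside $\Lambda_s(x)$ are set to zero, and put $h_s=\lam^{-1}\Delta+V_s$. Then
\begin{equation}\label{eq:trunc}
\|V-V_s\|_\infty\le Ce^{-s^\kappa}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Fix $E$ and put $B=\Lambda_r$. Let $\ell$ be the largest dyadic number with $\ell^{1+2d/\kappa}\le r^{\tau/5}$. Set
\[
s=\lceil\ell^{2/\kappa}\rceil,\qquad k_*=\lceil r^{\tau/10}\rceil,\qquad\delta=\tfrac12e^{-2m\ell}.
\]
All inequalities below hold once $r$ exceeds some $r_0$ that does not depend on $\lam$ or $E$. In particular $\ell\geq T^{d+2}$ and $\|V-V_s\|_\infty\le Ce^{-\ell^2}\le\delta/2$.

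Let $\mathcal E_x$ be the event that some $u$ satisfies
\[
|u(x)|=1,\qquad|u|\le1\text{ on }\Lambda_\ell(x),\qquad|(h_s-E)u|\le\delta\text{ on }\Lambda_{\ell-1}(x).
\]
This event depends only on the variables in $\Lambda_{2s}(x)$, and it implies that $x$ is $\ell$-slow at $E$. By the inductive assumption, Proposition~\ref{prop:init}, and Theorem~\ref{thm:msa},
\[
\PP(\mathcal E_x)\le e^{-c_1\ell^\zeta}\le(e\,\#B)^{-1}.
\]

Call a configuration \emph{good} if no $\mathcal E_x$ with $x\in B$ occurs. Take a good configuration and $\psi\neq0$ supported in $B$. Looking at a maximum point of $|\psi|$ gives $\|(h_s-E)\psi\|_\infty\ge\delta\|\psi\|_\infty$. Hence
\[
\|(h-E)\psi\|\ge\tfrac12\delta(\#B)^{-1/2}\|\psi\|\ge e^{-3m\ell}\|\psi\|.
\]
So $h-E:\ell^2(B)\to\ell^2(\Z^d)$ has a real left inverse $\Gamma$ with $\|\Gamma\|\le e^{3m\ell}$.

\emph{Resampling.} For each site $y$ take an independent sequence of samples of $\mu$, beginning with $\omega_y$. While the current configuration is not good, choose the first $x\in B$, in a fixed order, for which $\mathcal E_x$ occurs. Then replace each variable in $\Lambda_{2s}(x)$ by its next sample.

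Prescribe the first $k_*$ chosen sites. This determines the samples on which each of the $k_*$ events must occur. These sets of samples are disjoint, because each is discarded after use. So the procedure makes $k_*$ or more replacements with probability at most $(\#B\cdot\PP(\mathcal E_0))^{k_*}\le e^{-k_*}$.

Consequently, outside an event of probability $e^{-k_*}$, the configuration $\omega$ can be made good by changing it only on a union $F$ of $k_*$ cubes $\Lambda_{2s}(x)$ with $x\in B$. There are at most $(\#B)^{k_*}$ such sets $F$.

\emph{Application of Cartan's lemma.} Fix $F$, and fix $\omega$ outside $F$ such that some $t_0\in I_0^F$ completes it to a good configuration. Let $\Gamma$ be the left inverse at $t_0$. For $t\in\mathcal D^F$ let $V^t$ be the corresponding potential. On $\ell^2(B)$ define
\[
X(t)=\Gamma(V^t-V^{t_0}),\qquad g(t)=\det(1+X(t)).
\]
Then $g$ is holomorphic, real on $I_0^F$, and $g(t_0)=1$.

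The difference $V^t-V^{t_0}$ is bounded by $2$ everywhere, and by $Ce^{-\ell^2}$ outside $k_*$ cubes of radius $3s$. So the singular values $s_j$ of $X(t)$ satisfy
\[
\prod_j(1+s_j)\le(1+2e^{3m\ell})^{k_*(6s+1)^d}\exp\bigl(C\,\#B\,e^{3m\ell-\ell^2}\bigr)\le e^N,\qquad N=r^{\tau/3}.
\]
In particular $|g|\le e^N$. Also $\#F\le N$.

Suppose that $B$ is $(E,e^{-r^\tau})$-resonant at $t\in I_0^F$. Since $1+X(t)=\Gamma(\lam^{-1}\Delta+V^t-E)$, the smallest singular value of this matrix is at most $e^{3m\ell-r^\tau}$. The product of the others is at most $e^N$. Hence $|g(t)|\le e^{-M}$ with $M=r^\tau/2$. Lemma~\ref{lem:cartan} applies, and summing over $F$ gives
\[
p(r)\le e^{-k_*}+(\#B)^{k_*}\exp\bigl(-\tfrac12c_2r^{2\tau/3}\bigr)\le\exp(-r^{\tau/12}).
\]
This is \eqref{eq:pr}.
\end{proof}

\section{Anderson localization and dynamical localization}\label{sec:loc}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
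The argument follows the usual pattern of \cite{vDK1,GK}. If $h\psi=E\psi$ pointwise and $z$ is not $L$-slow at $E$, then
\begin{equation}\label{eq:decay}
|\psi(z)|\le e^{-mL}\max_{\Lambda_L(z)}|\psi|.
\end{equation}
For distant $x,y$ let $L$ be dyadic with $|x-y|/6<L\le|x-y|/3$. Let $\Omega_{xy}$ be the event that $x$ and $y$ are both $L$-slow at some common energy. Then $\PP(\Omega_{xy})\le e^{-2c_1L^\zeta}$.

(i) By the Borel--Cantelli lemma, almost surely for each $x$ only finitely many $\Omega_{xy}$ occur. Spectrally almost every $E$ admits a polynomially bounded solution $\psi\ne0$ of $h\psi=E\psi$; see \cite[Section 7]{Kir}. Take any such solution and a site $x$ with $\psi(x)\ne0$. Then $x$ is $L$-slow at $E$ for all large $L$. So \eqref{eq:decay} holds at all distant $y$, and gives
\[
|\psi(y)|\le C|y|^Ce^{-m|x-y|/6}.
\]
Hence the spectrum is pure point and the eigenfunctions decay as claimed.

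(ii) Let $\psi_j$ be an orthonormal basis of eigenfunctions. The supremum in (ii) is at most $\sum_j|\psi_j(x)\psi_j(y)|$, and sums of this form never exceed $1$. Outside $\Omega_{xy}$, each $\psi_j$ satisfies \eqref{eq:decay} at $x$ or at $y$. Bounding the maximum by a sum over the cube, we get
\[
\EE\sup_{|g|\le1}|\langle e_x,g(h)e_y\rangle|\le e^{-2c_1L^\zeta}+2\,\#\Lambda_L\,e^{-mL}.
\]

(iii) Let $I=[E-\eps,E+\eps]$ with $\eps$ small, and let $L$ be the largest dyadic number with $\eps\le e^{-3mL}$. Suppose an eigenfunction $\psi$ with eigenvalue in $I$ violates \eqref{eq:decay} at $z=0$. Then $u=\psi/\psi(0)$ shows that $0$ is $L$-slow at the fixed energy $E$. Therefore
\[
\EE\langle e_0,1_I(h)e_0\rangle\le e^{-c_1L^\zeta}+\#\Lambda_L\,e^{-2mL}.
\]
Since $L\ge\log(1/\eps)/(6m)$, the claim follows after rescaling the energy by $\lam$.
\end{proof}

\appendix

\section{The initial condition}\label{app:init}

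\begin{lemma}\label{lem:small}
Under Hypothesis~\ref{hyp:B} there is $a>0$ such that $\PP(|V(0)-E|\le\eps)\le C\eps^a$ for all $E$ and $\eps$.
\end{lemma}

\begin{proof}
We may assume that $|f|\leq1$, $|E|\le2$, and $\eps$ is small. If $f$ were constant on $I_0^{\Z^d}$, it would be constant everywhere, by analyticity and the tail bound. So there is $c>0$ such that, for all large $s$, the function $V_s(0)$ has oscillation at least $2c$ on $I_0^{\Lambda_s}$.

Take $s=\lceil(\log1/\eps)^{1/\kappa}\rceil$, so that $|V(0)-V_s(0)|\le C\eps$. Apply Lemma~\ref{lem:cartan} to $g=(V_s(0)-E)/c$. Here $N$ is a constant, $k=(2s+1)^d$, and $M=\log(1/\eps)-C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:init}]
We restore independence by truncation, as in \cite{KSS}.

(1) Let $s=T/4$. Since $m\ge T$, a resonant site satisfies $|V_s(x)-E|\le Ce^{-s^\kappa}$. The values of $V_s$ at $T$-separated sites are independent. By Lemma~\ref{lem:small} and \eqref{eq:trunc}, each lies in a given interval of length $Ce^{-s^\kappa}$ with probability at most $C'e^{-as^\kappa}$. If $E$ is not fixed, condition on the value at the last site. In both cases the probability is at most $(C'e^{-as^\kappa})^{n/2}$. Since $(d+3)\zeta<\kappa$, this gives (W0) for large $T$.

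(2) Put $\delta=e^{-r^\tau}/5$. For large $T$, both $e^{-\theta mr}$ and $\|V-V_r\|_\infty$ are at most $\delta$. So a cube as in (W1) is $(E,2\delta)$-resonant for $h_r$. The restrictions of $V_r$ to the $n$ cubes are independent. For any fixed $E'$, a cube is $(E',4\delta)$-resonant for $h_r$ with probability at most $p(r)$. This gives the bound $p(r)^n$ for fixed $E$.

If $E$ is not fixed, it lies within $2\delta$ of an eigenvalue $E'$ of $h_r$ restricted to the last cube. The other cubes are then $(E',4\delta)$-resonant for $h_r$. Conditioning on the last cube gives the bound $\#\Lambda_r\,p(r)^{n-1}$. By \eqref{eq:pr}, both bounds are at most $\exp(-nr^{\kappa/25})$ for large $T$.

(3) If $\Lambda_r$ is $(E,e^{-r^\tau})$-resonant, then some site of it has
\[
|V(x)-E|\le e^{-r^\tau}+2d/\lam\le2e^{-r^\tau}.
\]
By Lemma~\ref{lem:small}, $p(r)\le C\,\#\Lambda_r\,e^{-ar^\tau}$. This implies \eqref{eq:pr} for large $T$.
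\end{proof}

\section{H\"older continuity of the integrated density of states}\label{app:ids}

\begin{proof}[Proof of Theorem~\ref{thm:ids}]
Theorem~\ref{thm:wegner} and Lemma~\ref{lem:polydir} give \eqref{eq:polywegner}.

Let $\nu$ be the density of states measure of $h$, and let $I=(E-\eps,E+\eps)$. The measure $\nu$ is the limit of the normalized eigenvalue counting measures of large cubes; see \cite[Section 5]{Kir}. Cutting a large cube into translates of $\Lambda_r$ is a perturbation whose rank is a fraction $O(1/r)$ of the volume. Thus
\[
\nu(I)\le\PP\bigl(\dist(E,\sigma(h^{\Lambda_r}))\le\eps\bigr)+C/r\le Cr^b\eps^\alpha+C/r.
\]
Choosing $r=\lceil\eps^{-\alpha/(b+1)}\rceil$ proves H\"older continuity for every $\lam$.

Now let $\lam\ge2d$ be so large that Theorem~\ref{thm:A} holds with $\zeta=\frac12$, and let $\eps<\frac12$. Put $\psi=1_I(h)e_0$, so that $\nu(I)=\EE\|\psi\|^2$. Let $\psi'$ be the restriction of $\psi$ to $\Lambda_L$, where $L=\lceil C(\log1/\eps)^2\rceil$ and $C$ is large. By (ii) we have $\EE\|\psi-\psi'\|\le\eps^3$. So $\|\psi-\psi'\|\le\eps^2$ outside an event of probability $\eps$.

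If this inequality holds and $\|\psi\|\ge2\eps$, then $\|\psi'\|\ge\|\psi\|/2\ge\eps$ and
\[
\|(h^{\Lambda_L}-E)\psi'\|\le\eps\|\psi\|+\eps^2\le3\eps\|\psi'\|.
\]
In that case $\dist(E,\sigma(h^{\Lambda_L}))\le3\eps$. Since $\|\psi\|\le1$, the bound \eqref{eq:polywegner} gives
\[
\nu(I)\le4\eps^2+\eps+CL^b\eps^\alpha\le C\eps^\alpha(\log1/\eps)^{2b}.\qedhere
\]
\end{proof}

\end{document}
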